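\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\ls}{\lambda_{\rm s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Ergodicity for Time Changed Markov Processes:\\ Capacity Criteria and Optimal Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize convergence to equilibrium for time changes of a general recurrent Markov process, without symmetry, a sector condition or Harris recurrence. The $L^2$ relaxation time is comparable, with universal constants, to an isocapacitary constant plus the time at which the strong mixing coefficient falls to $1/100$. Polynomial rates of convergence are determined by an isocapacitary profile. We then show that every strongly mixing Markov process has an exponentially ergodic time change, and we construct one whose acceleration has the smallest possible tail, up to constants. The results are applied to recurrent L\'evy processes and to SDEs driven by stable processes of any skewness.
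\end{abstract}

\section{Introduction and Main Results}

Which recurrent Markov processes can be brought to equilibrium exponentially fast by changing only the speed at which they run along their paths, and how large must the speed be? Chen and Wang \cite{CW} asked whether a time change can make a conservative symmetric Markov process ergodic. For symmetric $\alpha$-stable processes on $\R$ they gave conditions on the speed that imply Poincar\'e type inequalities. For $1<\alpha<2$, T. Wang \cite{W1} later found necessary and sufficient conditions for exponential and uniform ergodicity; see \cite{W2} for sufficient conditions for other symmetric L\'evy processes. Without symmetry, Bertazzi and Vasdekis \cite{BV} gave sufficient conditions of Lyapunov type. For Harris processes, Neveu's special functions \cite{Ne} yield time changes whose resolvent satisfies Doeblin's condition. Here we take up both questions for general Markov processes.

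Let $X$ be a conservative Borel right process on a Lusin space $E$ with a $\sigma$-finite invariant measure $m\ne0$. Our only standing assumption is recurrence:
\begin{equation}\label{R}
\int_0^\infty \I_A(X_s)\,ds=\infty\quad \Pp_m\hbox{-a.e. whenever } m(A)>0 .
\end{equation}
A \emph{speed function} is a Borel function $a:E\to(0,\infty)$ such that $\mu:=a^{-1}m$ is a probability measure. The corresponding time change is $Y_t=X_{\tau_t}$, where $\tau$ is the inverse of $I_t=\int_0^t a(X_s)^{-1}ds$. Under $\Pp_\mu$, $Y$ is a stationary strong Markov process (see \cite[\S65]{Sh} and \cite{FG}), and it is ergodic by \eqref{R}. Taking $a=1$ shows that every stationary ergodic Borel right process is such a $Y$.

We write $(P_t)$ for the semigroup of $Y$, $L$ for its $L^2(\mu)$-generator and $(P_t^*)$ for the adjoint semigroup. Norms and inner products refer to $\mu$. Set
\begin{gather*}
\trel=\inf\{t>0:\|P_t-\mu\|_{2\to2}\le\tfrac12\},\qquad
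\ls=\inf\{\|Lf\|_2:\ f\in\mathcal D(L),\ \mu(f)=0,\ \|f\|_2=1\},\\
\eta_p(t)=\|P_t-\mu\|_{\infty\to p}\quad(p=1,2),\qquad
t_*=\inf\{t>0:\eta_1(t)\le\tfrac1{100}\}.
\end{gather*}
We call $Y$ \emph{exponentially ergodic} if $\trel<\infty$, that is, if $\|P_t-\mu\|_{2\to2}$ decays exponentially. The number $\ls$ is Chatterjee's singular value gap \cite{Cha}; for symmetric $Y$ it is the spectral gap. The non-increasing function $\eta_1$ is four times Rosenblatt's mixing coefficient, and $Y$ is \emph{strongly mixing} if $\eta_1(t)\to0$. This holds, for example, if $P_t(x,\cdot)\to\mu$ in total variation for $\mu$-a.e.\ $x$.

Our criteria use a capacity that counts crossings. For disjoint Borel sets $A,B$, let $N_t(A,B)$ be the supremum of those $n$ for which there are $0\le s_0<\dots<s_{2n}\le t$ such that, for $1\le i\le n$, $Y$ spends positive time in $A$ during $(s_{2i-2},s_{2i-1})$ and positive time in $B$ during $(s_{2i-1},s_{2i})$.

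\begin{proposition}\label{P:cap}
There is a constant $\Cp(A,B)\in[0,\infty]$, independent of the speed function, such that $N_t(A,B)/t\to\Cp(A,B)$ $\Pp_\mu$-a.s.\ as $t\to\infty$. Moreover,
$$\Cp(A,B)=\Cp(B,A)=\lim_{t\to\infty}\frac{\Ee_\mu N_t(A,B)}t=\sup_{t>0}\frac{\Ee_\mu N_t(A,B)}t .$$
\end{proposition}

The capacity is monotone in each set and ignores $m$-null sets. For finite Markov chains it is the usual non-reversible capacity; see \cite{GL}.

\subsection{Main Results}

Define the \emph{isocapacitary constant} and the \emph{isocapacitary profile} of $\mu$ by
$$K=\sup\frac{\mu(A)}{\Cp(A,B)},\qquad \Theta(t)=\sup\big\{\mu(A)-t\Cp(A,B)\big\},\quad t>0 .$$
Both suprema are over disjoint $A,B$ with $\mu(B)\ge1/2$, and $0/0=0$. The function $\Theta$ is non-negative and non-increasing, and $K=\inf\{t>0:\Theta(t)=0\}$. By Proposition \ref{P:cap}, the speed enters $K$ and $\Theta$ only through $\mu$.

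\begin{theorem}\label{T1}
For every speed function,
\begin{itemize}
\item[\rm(i)] $K/8\le1/\ls\le8K$;
\item[\rm(ii)] $\max\{K/4,\ t_*/7\}\le\trel\le t_*+110K$.
\end{itemize}
In particular, a strongly mixing process is exponentially ergodic if and only if $K<\infty$.
\end{theorem}

For symmetric processes, (i) is the capacitary criterion going back to Maz'ya \cite{Maz}; see also \cite{Che}. Its usual proof uses the Dirichlet form, which in general does not determine the rate of convergence of a non-symmetric process. In the non-symmetric case, the Cheeger inequality for $\ls$ in \cite{Cha} loses a square. Hermon \cite{He} characterizes relaxation times of reversible chains by mean hitting times, and has a related result for non-reversible chains. Eberle and L\"orler \cite{EL} show that $1/\ls$ is comparable to the relaxation time of time averages, and that $\trel$ is comparable to the inverse singular value gap of two independent copies of $Y$. Such a pair is not a time change of the corresponding pair for $X$, so this does not isolate the role of the speed. By Theorem \ref{T1}, $\trel$ is comparable to $1/\ls+t_*$. The term $t_*$ cannot be omitted: uniform rotation of a circle has $K<\infty$ and $\trel=\infty$.

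We turn to slower rates. Call a non-increasing function $\varphi:[1,\infty)\to(0,\infty)$ \emph{doubling} if $\varphi(t)/\varphi(2t)$ is bounded.

\begin{theorem}\label{T2}
\begin{itemize}
\item[\rm(i)] For all $t>0$, $\ 2\Theta(4t)\le\eta_2(t)^2\le\eta_1(t)$.
\item[\rm(ii)] Suppose that $\eta_1(t_0)\le1/100$. Then for all $t>0$ and integers $n\ge1$,
$$\eta_1\big(2n(t_0+110t)\big)\le\big(2^{-n}+4\Theta(t)^{1/2}\big)^2 .$$
Moreover, for every doubling $\varphi$, the estimates $\Theta=O(\varphi)$, $\eta_1=O(\varphi)$ and $\eta_2^2=O(\varphi)$ at infinity are equivalent.
\end{itemize}
\end{theorem}

In the symmetric case, rates of this kind are obtained from weak Poincar\'e inequalities \cite{RW}, which were related to capacities in \cite{BCR}.

The next theorem constructs an optimal clock. For a positive Borel function $b$ with $\mu(1/b)<\infty$, let $Y^b$ be the time change whose invariant law is proportional to $b^{-1}\mu$. Its generator is $\mu(1/b)\,bL$, so $b$ is the acceleration relative to $Y$, up to normalization.

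\begin{theorem}\label{T3}
Suppose that $Y$ is strongly mixing, and take $\ell>0$ with $\eta_1(\ell)\le1/2000$. There is a Borel function $b:E\to[1,\infty)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $Y^b$ is exponentially ergodic, with relaxation time at most $3\cdot10^6\,\ell$.
\item[\rm(ii)] $\mu(b>r)\le2\Theta(4\ell r)\le\eta_1(\ell r)$ for all $r\ge1$.
\item[\rm(iii)] If $b'$ is any function for which $Y^{b'}$ is exponentially ergodic, then there is $c>0$ such that $\Theta(r)\le\mu(b'>cr)$ for all $r>0$. Hence $\mu(b>r)\le2\mu(b'>4c\ell r)$ for all $r\ge1$.
\end{itemize}
\end{theorem}

Thus it suffices to accelerate on a set of arbitrarily small measure. Together with Theorem \ref{T2}, this also describes mixing rates: a strongly mixing process has $\eta_1(t)=O(t^{-p})$ if and only if it can be made exponentially ergodic by an acceleration in weak $L^p(\mu)$.

We can now return to the question of existence. Consider the condition
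\begin{equation}\label{S}
\Cp(A_n,B_n)\to0\quad\Longrightarrow\quad\mu(A_n)\mu(B_n)\to0 .
\end{equation}
All the measures $\mu$ are equivalent, so this is a property of $X$ alone.

\begin{theorem}\label{T4}
\begin{itemize}
\item[\rm(i)] Some time change of $X$ has $\ls>0$ if and only if \eqref{S} holds.
\item[\rm(ii)] Some time change of $X$ is exponentially ergodic if and only if some time change of $X$ is strongly mixing.
\item[\rm(iii)] Suppose that $X$ is $m$-symmetric, or that $\Pp_m(X\hbox{ is constant on }[0,t])>0$ for some $t>0$, or that $X$ is a L\'evy process on $\R^d$ and $m$ is Lebesgue measure. Then some time change is exponentially ergodic if and only if \eqref{S} holds. In that case every time change is strongly mixing.
\end{itemize}
\end{theorem}

For symmetric $Y$, a weak Poincar\'e inequality holds exactly when $\eta_2(t)\to0$; see \cite{RW}, and \cite{Sch} for another characterization. Hence \emph{the Dirichlet form of $Y$ satisfies a weak Poincar\'e inequality if and only if it satisfies the Poincar\'e inequality with respect to some equivalent probability measure.}

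Condition \eqref{S} is an analogue of strong ergodicity of a group action. The closest earlier results to Theorem \ref{T4}(i) are Marrakchi's theorem that strongly ergodic actions have local spectral gap \cite{Mar} and the exhaustion by expanding domains of Li, Vigolo and Zhang \cite{LVZ}. The first step of our construction uses their type of maximality argument. Outside the classes in (iii), the rotation shows that \eqref{S} need not give a strongly mixing time change, and we do not classify the exceptions.

\subsection{Application: L\'evy processes and SDEs driven by stable processes}

\begin{theorem}\label{T5}
Let $X$ be a L\'evy process on $\R^d$ with $\Ee_0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, satisfying \eqref{R} for Lebesgue measure. Then $X$ has an exponentially ergodic time change if and only if
\begin{equation}\label{psi}
\liminf_{|\xi|\to\infty}|\psi(\xi)|>0 .
\end{equation}
\end{theorem}

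For example, \eqref{psi} holds for the compound Poisson process with the centered Cantor jump law, which is not Harris recurrent. It fails for the one with jumps uniform on $\{\pm1,\pm\sqrt2\}$.

Now let $X$ be a strictly $\alpha$-stable process on $\R$, $1<\alpha<2$, with any skewness. Let $\sigma$ be a positive Borel function such that $\mu(dx)=\sigma(x)^{-\alpha}dx$ is a probability measure. The time change $Y$ with $a=\sigma^\alpha$ is a weak solution of $dY_t=\sigma(Y_{t-})\,dX_t$. Put
$$H(r)=\mu(\{|x|\ge r\}),\qquad\Theta_0(t)=\sup_{r>0}\big\{H(r)-t\,r^{1-\alpha}\big\}.$$

\begin{theorem}\label{T6}
The process $Y$ is strongly mixing, and there are $c_1,c_2>0$ such that $\Theta_0(c_1t)\le\Theta(t)\le\Theta_0(c_2t)$ for all large $t$. Consequently:
\begin{itemize}
\item[\rm(i)] $Y$ is exponentially ergodic if and only if $\sup_{r>0}r^{\alpha-1}H(r)<\infty$.
\item[\rm(ii)] For doubling $\varphi$, $\eta_1=O(\varphi)$ if and only if $\Theta_0=O(\varphi)$. If $H(r)\asymp r^{1-\gamma}$ at infinity with $1<\gamma<\alpha$, then $\eta_1(t)\asymp\eta_2(t)^2\asymp t^{-(\gamma-1)/(\alpha-\gamma)}$ as $t\to\infty$.
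\end{itemize}
\end{theorem}

For symmetric $X$, (i) is due to T. Wang \cite{W1}. The exponent in (ii) appears in \cite[Example 1.3(iii)]{CW}. Our lower bound shows that the decay stated there should be read as that of the squared norm, and that it is then exact.

\medskip

Section 2 proves Proposition \ref{P:cap} and three capacity estimates that take the place of the Dirichlet principle. Section 3 proves the theorems. The Appendix contains the aperiodicity needed for Theorem \ref{T4}(iii).

\section{Capacity and its invariance under time change}

Throughout, $\theta_t$ denotes the shift for $Y$.

\begin{proof}[{\bf Proof of Proposition \ref{P:cap}}]
Write $N_t=N_t(A,B)$. Rational $s_i$ suffice in the definition, so $N_t$ is measurable. At most one interval $(s_{2i-2},s_{2i})$ contains a given time, so
\begin{equation}\label{add}
N_s+N_t\circ\theta_s\le N_{s+t}\le N_s+N_t\circ\theta_s+1 .
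\end{equation}
Let $c_-$ and $c_+$ be the lower and upper limits of $N_t/t$. Then $c_\pm\circ\theta_s\le c_\pm$, so $c_\pm$ are a.s.\ constant by stationarity and ergodicity. Applying Birkhoff's theorem for $\theta_t$ to \eqref{add} and taking expectations gives
$$\Ee_\mu N_t/t\le c_-\le c_+\le(\Ee_\mu N_t+1)/t,\qquad t>0 .$$
This proves the convergence and the two formulas. Symmetry follows because $N_t(A,B)$ and $N_t(B,A)$ differ by at most one.

If $a'$ is another speed function, its process is obtained from $Y$ with the clock $\int_0^t(a/a')(Y_s)\,ds$. This clock and its inverse preserve Lebesgue null sets of times, so they preserve crossings. The clock is a.s.\ asymptotic to $t\mu(a/a')=t$. Hence the two limits agree.
\end{proof}

\begin{lemma}\label{L:cross}
For $f\in L^1(\mu)$ and $r<r'$,
$$(r'-r)\Cp(\{f\ge r'\},\{f\le r\})\le\liminf_{h\downarrow0}h^{-1}\mu\big((f-P_hf)_+\I_{\{f>r\}}\big).$$
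The same holds with $P_h^*$ in place of $P_h$.
\end{lemma}

\begin{proof}
Let $A=\{f\ge r'\}$ and $B=\{f\le r\}$. Fix $t$ and put $n=\lfloor t/h\rfloor$. For $v\in[0,1)$, let $M_h(v)$ be the number of passages from $A$ to $B$ of the sequence $(Y_{(v+k)h})_{0\le k\le n}$. By Lebesgue's density theorem, the proportion of $v$ for which this grid meets a given subset of $[0,t]$ of positive measure tends to $1$ as $h\downarrow0$. Hence $N_t(A,B)\le\liminf_h\int_0^1M_h(v)\,dv$. By Fatou's lemma and stationarity,
$$\Ee_\mu N_t(A,B)\le\liminf_{h\downarrow0}\Ee_\mu M_h(0).$$
We now use Doob's crossing argument. Let $J_k=1$ if the most recent visit of $Y_0,Y_h,\dots,Y_{kh}$ to $A\cup B$ was to $A$, and $J_k=0$ otherwise. Then $J_k\le\I_{\{f(Y_{kh})>r\}}$ and
$$\sum_{k<n}J_k\big(f(Y_{(k+1)h})-f(Y_{kh})\big)\le-(r'-r)M_h(0)+(f(Y_{nh})-r')_+ .$$
Taking expectations,
$$(r'-r)\Ee_\mu M_h(0)\le\mu((f-r')_+)+n\,\mu\big((f-P_hf)_+\I_{\{f>r\}}\big).$$
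Let $h\downarrow0$, divide by $t$ and let $t\to\infty$. For $P_h^*$, apply the argument to the reversed sequence and use $\Cp(A,B)=\Cp(B,A)$.
\end{proof}

Let $T_A=\inf\{t:\int_0^t\I_A(Y_s)\,ds>0\}$. By the density theorem, Fubini's theorem and stationarity, $T_A=0$ a.s.\ on $\{Y_0\in A\}$.

\begin{lemma}\label{L:pot}
Suppose $\Cp(A,B)<\infty$, and let $u(x)=\Pp_x(T_A<T_B)$, which does not depend on the speed function. Then $u=1$ a.e.\ on $A$, $u=0$ a.e.\ on $B$, and for $t>0$,
\begin{equation}\label{pot}
\tfrac12\Ee_\mu\big(u(Y_t)-u(Y_0)\big)^2=\langle u,u-P_tu\rangle\le\mu\big((u-P_tu)_+\big)\le t\Cp(A,B).
\end{equation}
In particular $\Var_\mu u\ge\mu(A)\mu(B)$.
\end{lemma}

\begin{proof}
If $T_A=T_B<t$, then $N_t(A,B)=\infty$. This has probability zero, which gives the values of $u$ on $A$ and $B$, and hence the variance bound. In \eqref{pot} only the last inequality needs proof.

Let $\xi_k=\I_{\{T_A<T_B\}}\circ\theta_{kt}$. If $\xi_k=1$ and $\xi_{k+1}=0$, then $Y$ spends positive time in $A$ during $(kt,(k+1)t)$. If $\xi_k=0$ and $\xi_{k+1}=1$, it spends positive time in $B$ during that interval. These two kinds of change alternate. So the number of $k<n$ of the first kind is at most $N_{nt}(A,B)+1$. Taking expectations and letting $n\to\infty$ gives $\Pp_\mu(\xi_0=1,\xi_1=0)\le t\Cp(A,B)$. Finally, $u(x)-P_tu(x)\le\Pp_x(\xi_0=1,\xi_1=0)$.
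\end{proof}

We call $u$ the \emph{potential} of $(A,B)$. The next lemma adapts Maz'ya's level set argument.

\begin{lemma}\label{L:maz}
Let $f\in L^2(\mu)$ satisfy $(f-P_hf)_+\le hg_h$, where $g_h\to g$ in $L^2(\mu)$ as $h\downarrow0$. Suppose $\mu(f\le c)\ge1/2$, and let $v=(f-c)_+$. Then for every $t>0$,
$$\|v\|_2\le8t\|g\I_{\{f>c\}}\|_2+\Theta(t)^{1/2}\|v\|_\infty ,$$
where $0\cdot\infty=0$. The same holds with $P_h^*$ in place of $P_h$.
\end{lemma}

\begin{proof}
For $r>0$, the definition of $\Theta$ and Lemma \ref{L:cross} give
$$\mu(v\ge2r)\le\Theta(t)+t\Cp(\{v\ge2r\},\{v\le r\})\le\Theta(t)+\frac tr\,\mu(g\I_{\{v>r\}}).$$
Integrating against $8r\,dr$ over $(0,\|v\|_\infty/2)$ yields $\|v\|_2^2\le\Theta(t)\|v\|_\infty^2+8t\mu(gv)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs}

\begin{proof}[{\bf Proof of Theorem \ref{T1}(i)}]
We may assume that $\mu$ is not a point mass. Let $t>K$, so that $\Theta(t)=0$. Let $f\in\mathcal D(L)$ have median $c$. Apply Lemma \ref{L:maz} to $f$ and to $-f$, with $g=|Lf|$, and add the squares. This gives $\|f-\mu(f)\|_2\le\|f-c\|_2\le8t\|Lf\|_2$. Hence $1/\ls\le8K$.

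Conversely, suppose $\lambda:=\ls>0$. Let $u$ be the potential of a pair $(A,B)$ of finite capacity, and let $v=\lambda(\lambda-L)^{-1}u$. Then $u-v=-Lv/\lambda$. Therefore $\|v-\mu(v)\|_2\le\|u-v\|_2$ and $\langle v,u-v\rangle\ge0$. By \eqref{pot},
\begin{equation}\label{AB}
\begin{split}
\mu(A)\mu(B)\le\Var_\mu u&\le4\|u-v\|_2^2\le4\langle u,u-v\rangle\\
&=4\int_0^\infty\lambda e^{-\lambda t}\langle u,u-P_tu\rangle\,dt\le\frac4{\ls}\Cp(A,B).
\end{split}
\end{equation}
Hence $K\le8/\ls$.
\end{proof}

The following estimate is the key to Theorems \ref{T1}(ii) and \ref{T2}. We apply Lemma \ref{L:maz} to a square function in time. Mixing controls its median, and capacity controls the part above the median. Averaging in time is familiar from hypocoercivity \cite{AAMN}, and the Gaussian step is that of Marcinkiewicz and Zygmund.

\begin{lemma}\label{L:key}
Suppose $\eta_1(t_0)\le1/100$. For every $t>0$ and $f\in L^2(\mu)$ with $\mu(f)=0$,
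$$\|P_{t_0+110t}f\|_2\le\tfrac12\|f\|_2+\Theta(t)^{1/2}\|f\|_\infty .$$
The same holds for the adjoint semigroup.
\end{lemma}

\begin{proof}
Put $T=110t$ and $\chi(s)=\sqrt{2/T}\sin(\pi s/T)\I_{[0,T]}(s)$. Then $\chi\in H^1(\R)$, $\|\chi\|_{L^2(\R)}=1$ and $\|\chi'\|_{L^2(\R)}=\pi/T$. For $\phi\in L^2(\R)$ define
$$F_\phi(x)=\Big(\int_0^\infty\phi(s)^2\,\big(P_{t_0+s}f(x)\big)^2ds\Big)^{1/2},\qquad F=F_\chi .$$
Then $|F_\phi-F_{\tilde\phi}|\le F_{\phi-\tilde\phi}$ and $\|F_\phi\|_2\le\|\phi\|_{L^2(\R)}\|f\|_2$. Also
$$\|P_{t_0+T}f\|_2\le\|F\|_2,\qquad\|F\|_\infty\le\|f\|_\infty .$$
Minkowski's inequality gives $P_hF\ge F_{\chi(\cdot-h)}$. Hence $(F-P_hF)_+\le hg_h$ with $g_h=F_{(\chi-\chi(\cdot-h))/h}$. As $h\downarrow0$, $g_h\to g:=F_{\chi'}$ in $L^2(\mu)$, and $\|g\|_2\le\pi\|f\|_2/T$.

We next bound the median of $F$. By duality, $\eta_1$ is the same for $(P_t^*)$. So for $|w|\le1$,
$$\|P^*_{t_0}w-\mu(w)\|_2^2=\langle P^*_{t_0}w,P^*_{t_0}w-\mu(w)\rangle\le\tfrac1{100}.$$
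By duality again, $\|P_{t_0}v\|_1\le\|v\|_2/10$ whenever $\mu(v)=0$.

Let $(e_k)$ be an orthonormal basis of $L^2(0,T)$, and let $f_k=\int_0^Te_k(s)\chi(s)P_sf\,ds$. Then $\mu(f_k)=0$. Parseval's identity gives $\sum_k\|f_k\|_2^2\le\|f\|_2^2$ and $F^2=\sum_k(P_{t_0}f_k)^2$. With independent standard normal variables $\zeta_k$,
$$\sqrt{\frac2\pi}\ \mu\Big(\Big(\sum_{k\le n}(P_{t_0}f_k)^2\Big)^{1/2}\Big)
=\Ee\Big\|P_{t_0}\sum_{k\le n}\zeta_kf_k\Big\|_1
\le\frac1{10}\Ee\Big\|\sum_{k\le n}\zeta_kf_k\Big\|_2\le\frac{\|f\|_2}{10}.$$
Let $n\to\infty$. By Markov's inequality, $\mu(F\le c)\ge1/2$ for $c=\sqrt{2\pi}\,\|f\|_2/10$. Lemma \ref{L:maz} now gives
$$\|F\|_2\le c+\|(F-c)_+\|_2\le\Big(\frac{\sqrt{2\pi}}{10}+\frac{8\pi}{110}\Big)\|f\|_2+\Theta(t)^{1/2}\|f\|_\infty .$$
The constant in parentheses is less than $1/2$. The proof for $(P_t^*)$ is identical.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}(ii)}]
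The upper bound follows from Lemma \ref{L:key} with $t_0>t_*$ and $t>K$. For the lower bounds let $t>\trel$. Then $\eta_1(7t)\le2^{-7}<1/100$, so $t_*\le7t$. If $\mu(B)\ge1/2$ and $u$ is the potential of $(A,B)$, then
$$\mu(A)/4\le\tfrac12\Var_\mu u\le\langle u,u-P_tu\rangle\le t\Cp(A,B).$$
Hence $K\le4t$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
(i) For $|f|\le1$ we have $\|P_tf-\mu(f)\|_2^2=\langle P_tf,P_tf-\mu(f)\rangle\le\eta_1(t)$. Next let $\mu(B)\ge1/2$, let $u$ be the potential of $(A,B)$, and let $\bar u=u-\mu(u)$. Since $|2u-1|\le1$,
$$\tfrac14\eta_2(t)^2\ge\|P_t\bar u\|_2^2\ge2\langle\bar u,P_t\bar u\rangle-\|\bar u\|_2^2
=\Var_\mu u-2\langle u,u-P_tu\rangle\ge\tfrac12\mu(A)-2t\Cp(A,B).$$
Take the supremum over $(A,B)$.

(ii) For $|f|\le1$ we have $\|P_sf-\mu(f)\|_\infty\le2$. Applying Lemma \ref{L:key} $n$ times gives
\begin{equation}\label{iter}
\eta_2\big(s+n(t_0+110t)\big)\le2^{-n}\eta_2(s)+4\Theta(t)^{1/2},\qquad s\ge0 .
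\end{equation}
The same holds for the function $\eta_2^*$ defined by $(P_t^*)$. Both functions are at most $1$. Moreover $\eta_1(2s)\le\eta_2(s)\eta_2^*(s)$, because $P_{2s}-\mu=(P_s-\mu)^2$. This proves the displayed bound.

Suppose that $\Theta=O(\varphi)$ and $\varphi(t)\le M\varphi(2t)$. Fix $n$ with $2^{-n}\sqrt M\le1/2$. For large $T$, use \eqref{iter} with $s=T/2$ and $t=T/(222n)\ge t_0$. The function $\rho=\eta_2/\sqrt\varphi$ then satisfies $\rho(T)\le\frac12\rho(T/2)+C$. It is locally bounded, so it is bounded. The same applies to $\eta_2^*$, and hence $\eta_1=O(\varphi)$. The other implications follow from (i).
\end{proof}

We now construct the clock. Put
$$\delta=\frac1{2000},\qquad Q_\ell=\frac1\ell\int_\ell^{2\ell}P_s\,ds .$$
The construction begins with a large set on which Cheeger's argument \cite{LS} applies. We then decompose a submodular set function into nested layers, as in Huber and Strassen \cite{HS} and Fujishige \cite{Fu}. The estimates for the layers telescope, so no logarithm is lost in adding them.

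\begin{lemma}\label{L:clock}
Suppose that $\Theta(t)\to0$ as $t\to\infty$, and that $\ell>0$ satisfies $\|Q_\ell-\mu\|_{\infty\to1}\le\delta$ and $2\Theta(4\ell)\le\delta$. Then there is a Borel function $b:E\to[1,\infty)$ such that
\begin{itemize}
\item[\rm(a)] $\mu(b>r)\le2\Theta(4\ell r)$ for $r\ge1$;
\item[\rm(b)] the isocapacitary constant of $Y^b$ is at most $2\cdot10^4\ell$;
\item[\rm(c)] $\Pp_\mu(T_{\{b>1\}}\le\ell)\le6\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: an expanding set.} Let $q(dx,dy)=\mu(dx)Q_\ell(x,dy)$. Consider the sets $D$ with $\mu(D)\le3/5$ and $q(D\times D^c)\le\mu(D)/5$. Since $q(D\times D^c)\ge\frac25\mu(D)-\delta$, each has $\mu(D)\le5\delta$. This family contains $\emptyset$ and is closed under increasing countable unions. It therefore has an element $D$ that is maximal up to null sets. Put $G=D^c$.

Let $A\subset G$ with $0<\mu(A)\le0.55$. Maximality gives $q((A\cup D)\times(G\setminus A))>\mu(A\cup D)/5$. Hence
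$$q(A\times(G\setminus A))\ge\mu(A)/5 .$$
Now let $(A,B)$ be any pair of finite capacity with $\mu(B)\ge0.45$, and let $u$ be its potential. Apply the last inequality to the sets $G\cap\{u^2>r\}$ and integrate in $r$:
$$\mu(u^2\I_G)\le5\int_{G\times G}\big(u(x)^2-u(y)^2\big)_+dq
\le10\,\mu(u^2\I_G)^{1/2}\Big(\int(u(x)-u(y))^2dq\Big)^{1/2}.$$
The last integral is at most $3\ell\Cp(A,B)$ by \eqref{pot}. Thus
\begin{equation}\label{core}
\mu(A\cap G)\le300\,\ell\Cp(A,B)\qquad\hbox{if }\mu(B)\ge0.45 .
\end{equation}

\emph{Step 2: a submodular function.} Let $V=\I_G/\ell$ and
$$w_A(x)=\Ee_x\exp\Big(-\int_0^{T_A}V(Y_s)\,ds\Big),\qquad\Gamma(A)=\mu(Vw_A).$$
By recurrence, $\Gamma(\emptyset)=0$. We have $T_{A\cup A'}=T_A\wedge T_{A'}$ and $T_{A\cap A'}\ge T_A\vee T_{A'}$. Also $T_{A_n}\downarrow T_A$ when $A_n\uparrow A$. So $\Gamma$ is monotone, continuous along increasing sequences, and submodular:
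$$\Gamma(A\cup A')+\Gamma(A\cap A')\le\Gamma(A)+\Gamma(A').$$
We claim that
\begin{align}
\Gamma(A)&\le602\Cp(A,B)&&\hbox{if }A\cap B=\emptyset,\ \mu(B)\ge0.45,\label{G1}\\
\mu(A)&\le\Theta(t)+2t\,\Gamma(A)&&\hbox{if }\Gamma(A)\le1/(8\ell),\ t>0.\label{G2}
\end{align}

For \eqref{G1}, we may assume that the capacity is finite. Let $u$ be the potential of $(A,B)$ and $S=\{u>1/2\}$. By Lemma \ref{L:cross} and \eqref{pot}, both $\Cp(A,S^c)$ and $\Cp(S,B)$ are at most $2\Cp(A,B)$. So \eqref{core} gives $\mu(V\I_S)\le600\Cp(A,B)$.

Given $Y$, take a Poisson process on $[0,\infty)$ with intensity $V(Y_s)\,ds$. Call one of its points $s$ good if $Y_s\notin S$ and $Y$ spends positive time in $A$ between $s$ and the next point. By Mecke's formula and stationarity, the mean number of good points in $[0,t]$ is $t\mu(Vw_A\I_{S^c})$. Almost surely each good point is a density point of $\{s:Y_s\notin S\}$. So the gap following it contains a crossing from $S^c$ to $A$, and there are at most $N_t(S^c,A)+1$ good points in $[0,t]$. Letting $t\to\infty$ gives $\mu(Vw_A\I_{S^c})\le\Cp(S^c,A)\le2\Cp(A,B)$. This proves \eqref{G1}.

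For \eqref{G2}, let $w=w_A$ and $B=\{w\le1/2\}$. Then $w=1$ a.e.\ on $A$, and
$$\mu(B^c)\le\mu(D)+2\ell\,\Gamma(A)\le1/2 .$$
Since $T_A\le h+T_A\circ\theta_h$, we have $w(x)\ge\Ee_x[e^{-\int_0^hV(Y_s)ds}w(Y_h)]$. Therefore
$$h^{-1}\mu\big((P_hw-w)_+\big)\le h^{-1}\int_0^h\mu(VP_{h-s}w)\,ds\longrightarrow\Gamma(A)\qquad(h\downarrow0).$$
Lemma \ref{L:cross} for $f=-w$ gives $\Cp(A,B)\le2\Gamma(A)$. Now \eqref{G2} follows from the definition of $\Theta$.

\emph{Step 3: the layers.} Put $t_j=32\cdot2^j\ell$ and $E_{-1}=E$. For $j\ge0$, let $E_j$ maximize $\mu(A)-t_j\Gamma(A)$ over Borel sets $A\subset E_{j-1}$.

To see that a maximizer exists, let $\varepsilon(A)\ge0$ be the amount by which $A$ falls short of the supremum. Submodularity gives $\varepsilon(A\cap A')\le\varepsilon(A)+\varepsilon(A')$. Choose $A_k$ with $\varepsilon(A_k)\le2^{-k}$. As $\Gamma$ is monotone, $\varepsilon(\bigcap_{k>n}A_k)\le2^{-n}$. By continuity along increasing sequences, $\bigcup_n\bigcap_{k>n}A_k$ is a maximizer.

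Comparison with $\emptyset$ shows that $t_j\Gamma(E_j)\le\mu(E_j)\le1$. So \eqref{G2} applies to $E_j$, and the choice $t=t_j/4$ gives
\begin{equation}\label{Ej}
\mu(E_j)\le2\Theta(8\cdot2^j\ell).
\end{equation}
In particular $\bigcap_jE_j$ is null. Define $b=2^j$ on $E_{j-1}\setminus E_j$, and $b=1$ on that null set. If $2^j\le r<2^{j+1}$, then $\{b>r\}\subset E_j$. So \eqref{Ej} proves (a).

For any Borel set $A$, compare $E_j$ with $E_j\cup(A\cap E_{j-1})$ and then use submodularity:
\begin{align*}
\mu\big(A\cap(E_{j-1}\setminus E_j)\big)&\le t_j\big[\Gamma(E_j\cup(A\cap E_{j-1}))-\Gamma(E_j)\big]\\
&\le t_j\big[\Gamma(A\cap E_{j-1})-\Gamma(A\cap E_j)\big].
\end{align*}
Dividing by $2^j$ and summing gives $\int_Ab^{-1}d\mu\le32\ell\,\Gamma(A)$.

The invariant law of $Y^b$ is $\nu=(zb)^{-1}\mu$, where $z=\mu(1/b)\in[1-\delta,1]$. If $A,B$ are disjoint and $\nu(B)\ge1/2$, then $\mu(B)\ge z/2\ge0.45$. So \eqref{G1} yields
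$$\nu(A)\le z^{-1}\cdot32\cdot602\,\ell\Cp(A,B)\le2\cdot10^4\ell\Cp(A,B).$$
The capacity is the same for $Y$ and $Y^b$, so this is (b).

Finally, $V\le1/\ell$ implies $\Pp_x(T_{E_0}\le\ell)\le e\,w_{E_0}(x)$. Hence
$$\Pp_\mu(T_{E_0}\le\ell)\le\mu(D)+e\ell\,\Gamma(E_0)\le5\delta+e\delta/32,$$
which proves (c).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
The hypotheses of Lemma \ref{L:clock} hold by Theorem \ref{T2}(i) and the monotonicity of $\eta_1$. Let $b$, $z$ and $\nu$ be as in that lemma, and put $Z=Y^b$. Then (ii) holds.

On $\{T_{\{b>1\}}>\ell\}$ we have $Z_{\ell/z}=Y_\ell$. Also $\|d\nu/d\mu-1\|_1\le2(1-z)\le2\delta$. For $|f|,|g|\le1$ it follows that
\begin{align*}
\big|\Ee_\nu[g(Z_0)f(Z_{\ell/z})]-\Ee_\mu[g(Y_0)f(Y_\ell)]\big|&\le2\delta+12\delta,\\
\big|\Ee_\mu[g(Y_0)f(Y_\ell)]-\nu(g)\nu(f)\big|&\le\eta_1(\ell)+4\delta\le5\delta .
\end{align*}
Since $19\delta<1/100$, the time $t_*$ of $Z$ is at most $\ell/z$. By Theorem \ref{T1}(ii), the relaxation time of $Z$ is at most $\ell/z+110\cdot2\cdot10^4\ell$. This proves (i).

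For (iii), let $\nu'$ be the invariant law of $Y^{b'}$. This process has a positive singular value gap by Theorem \ref{T1}. Since $\mu\ll\nu'$, the numbers $\nu'(B)$ with $\mu(B)\ge1/2$ are bounded away from zero. So \eqref{AB}, applied to $Y^{b'}$, gives a constant $C>0$ such that $\int_A(1/b')\,d\mu\le C\Cp(A,B)$ for all such $B$ and all $A\subset B^c$. For $r>0$ we obtain
$$\mu(A)\le\mu(b'>r)+Cr\Cp(A,B).$$
Thus $\Theta(Cr)\le\mu(b'>r)$, which is (iii) with $c=1/C$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T4}}]
(i) If some time change has $\ls>0$, then \eqref{S} follows from \eqref{AB}. Conversely, \eqref{S} implies $\Theta(t)\to0$ for every speed function. For $|f|\le1$ we have $Q_\ell f\in\mathcal D(L)$ and $|LQ_\ell f|\le2/\ell$. Lemma \ref{L:maz}, applied to $\pm Q_\ell f$ at a median with $t=\sqrt\ell$, gives
\begin{equation}\label{ces}
\|Q_\ell-\mu\|_{\infty\to2}\le32\,\ell^{-1/2}+4\Theta(\sqrt\ell)^{1/2}\longrightarrow0\qquad(\ell\to\infty).
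\end{equation}
So Lemma \ref{L:clock} applies for large $\ell$. By Theorem \ref{T1}(i), $Y^b$ has a positive singular value gap.

(ii) One direction is Theorem \ref{T3}. The other holds because $\eta_1(t)\le\|P_t-\mu\|_{2\to2}$.

(iii) The necessity of \eqref{S} follows from (i) and Theorem \ref{T1}. Assume \eqref{S}. For any speed function,
$$\eta_1(t)\le\frac1\ell\int_\ell^{2\ell}\|P_{t+s}-P_t\|_{\infty\to1}\,ds+\|Q_\ell-\mu\|_{\infty\to1}.$$
The integral tends to zero as $t\to\infty$, by Lemma \ref{L:aper} in the Appendix and bounded convergence. By \eqref{ces}, $Y$ is strongly mixing. Now apply (ii).
\end{proof}

For a L\'evy process, Lemma \ref{L:pot} can be transferred to Lebesgue measure $m$. Let $z_n=\int(1\wedge e^{n-|x|})\,dx$, and take the speed function $z_n/(1\wedge e^{n-|x|})$. Its time change at time $t/z_n$ equals $X_t$ on $\{\sup_{s\le t}|X_s|\le n\}$. Apply \eqref{pot} at that time, restrict the expectation to this event, multiply by $z_n$ and let $n\to\infty$. We find that the potential $u$ of $(A,B)$ satisfies
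\begin{equation}\label{levy}
\int\!\!\int\big(u(x+y)-u(x)\big)^2dx\ \Pp_0(X_t\in dy)\le2t\Cp(A,B).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{T5}}]
Suppose that $|\xi_n|\to\infty$ and $\psi(\xi_n)\to0$. Apply Doob's inequality to the martingales $e^{i\xi_n\cdot(X_s-X_0)+s\psi(\xi_n)}$. It shows that $e^{i\xi_n\cdot(X_s-X_0)}\to1$ in probability, uniformly for $s$ in compact sets. Let $f_n(x)=\cos(\xi_n\cdot x)$. Then $\|P_tf_n-f_n\|_2\to0$ for every time change and every $t$. By the Riemann--Lebesgue lemma, $\Var_\mu f_n\to1/2$. So $\eta_2(t)^2\ge1/2$ for all $t$, and no time change is exponentially ergodic.

Now assume \eqref{psi}. By Theorem \ref{T4}(iii) it suffices to verify \eqref{S} for one $\mu$, which we take to have a bounded density. Let $Uf(x)=\int_0^\infty e^{-t}\Ee_xf(X_t)\,dt$. This is a convolution with Fourier multiplier $1/(1+\psi)$. Condition \eqref{R} forces $\psi(\xi)\ne0$ for $\xi\ne0$. By the Choquet--Deny theorem, bounded continuous solutions of $Uv=v$ are therefore constant. By mollification, so are solutions in $L^\infty(dx)+L^2(dx)$.

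Let $\Cp(A_n,B_n)\to0$, and let $u_n$ be the potentials. By \eqref{levy} and Jensen's inequality, $v_n:=u_n-Uu_n\to0$ in $L^2(dx)$. Choose a real Schwartz function $k$ with $\widehat k=1$ on the unit ball, and define $h_n$ by
$$\widehat h_n=(1-\widehat k)(1+\psi)\psi^{-1}\,\widehat v_n .$$
The multiplier is bounded by \eqref{psi}, so $h_n\to0$ in $L^2(dx)$. The function $u_n-k*u_n-h_n$ is fixed by $U$, and hence is constant.

The functions $k*u_n$ are uniformly bounded and equicontinuous, and $(1-U)(k*u_n)=k*v_n\to0$ uniformly. So every locally uniform subsequential limit of $k*u_n$ is constant. It follows that $\mu(A_n)\mu(B_n)\le\Var_\mu u_n\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T6}}]
The process $X$ satisfies \eqref{R} and \eqref{psi}. So $Y$ is strongly mixing by Theorems \ref{T5} and \ref{T4}(iii). Fix $R>0$ with $H(R)<1/2$.

Let $\mathcal A$ be the generator of $X$. Choose $\phi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put $f=\phi(\cdot/r)$. Dynkin's formula at $\tau_h$, the stationarity of $Y$ and scaling give
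$$\|P_hf-f\|_1\le\Ee_\mu\int_0^h(a|\mathcal Af|)(Y_s)\,ds=h\int|\mathcal Af|\,dx=c_1h\,r^{1-\alpha}.$$
By Lemma \ref{L:cross}, $\Cp(\{|x|\ge r\},\{|x|\le r/2\})\le c_1r^{1-\alpha}$. So $\Theta(t)\ge H(r)-c_1tr^{1-\alpha}$ for $r\ge2R$. For large $t$, the right side is negative whenever $r<2R$. Hence $\Theta(t)\ge\Theta_0(c_1t)$.

For the converse, let $\mu(A)>0$, $\mu(B)\ge1/2$ and $\Cp(A,B)<\infty$, and let $u$ be the potential. On at least one half-line, the density $p_t$ of $X_t-X_0$ satisfies $p_t(y)/t\to c|y|^{-1-\alpha}$ as $t\downarrow0$, with $c>0$; see \cite[\S14]{Sa}. The inner integral in \eqref{levy} is even in $y$. By Fatou's lemma,
$$\int\!\!\int\frac{(u(x)-u(y))^2}{|x-y|^{1+\alpha}}\,dx\,dy\le C\Cp(A,B).$$
By the fractional Morrey inequality, $u$ has a version with $|u(x)-u(y)|^2\le C'\Cp(A,B)|x-y|^{\alpha-1}$. Let $r$ be the essential infimum of $|x|$ on $A$. Since $B\cap[-R,R]$ has positive measure, $\Cp(A,B)\ge(r+R)^{1-\alpha}/C'$. Also $\mu(A)\le H(r)$.

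For large $t$, therefore, $\mu(A)-t\Cp(A,B)$ can be positive only if $r\ge R$. In that case it is at most $H(r)-c_2tr^{1-\alpha}$, where $c_2=2^{1-\alpha}/C'$. Thus $\Theta(t)\le\Theta_0(c_2t)$.

Assertions (i) and (ii) now follow from Theorems \ref{T1} and \ref{T2}. In the last case of (ii), optimizing at $r\asymp t^{1/(\alpha-\gamma)}$ gives $\Theta_0(t)\asymp t^{-(\gamma-1)/(\alpha-\gamma)}$.
\end{proof}

\section{Appendix: aperiodicity of time changed processes}

\begin{lemma}\label{L:aper}
Under each of the three hypotheses in Theorem \ref{T4}(iii), for every speed function and every $s>0$,
$$\lim_{t\to\infty}\|P_{t+s}-P_t\|_{\infty\to1}=0 .$$
\end{lemma}

\begin{proof}
If $X$ is $m$-symmetric, then $Y$ is $\mu$-symmetric \cite[Theorem 5.2.2]{CF}. The spectral theorem then gives $\|P_{t+s}-P_t\|_{2\to2}\le s/t$. This also covers recurrent L\'evy processes without jumps, since they have no drift.

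In the remaining cases, let $0=S_0<S_1<\cdots$ be the times of an independent Poisson process of rate one. Put $W_n=X_{S_n}$ and $\Delta_n=I_{S_{n+1}}-I_{S_n}$. Given $(W_n)$, the path segments between these times are independent, and $\Delta_n$ has a law $\kappa(W_n,W_{n+1})$. We claim that $\kappa(W_0,W_1)$ has a non-zero absolutely continuous part with positive $\Pp_\mu$-probability.

If $X$ is constant on $[0,t]$ and $S_1<t$, then $W_1=W_0$ and $\Delta_0=S_1/a(W_0)$. This proves the claim under the second hypothesis.

For a L\'evy process with jumps, write $X=X'+J$, where $J$ is an independent non-zero compound Poisson process. Consider the event that $J$ has exactly one jump in $[0,S_1]$. Condition on $X'$, on $S_1$ and on the size $y$ of this jump. Its time $\rho$ is then uniform on $[0,S_1]$, and $W_1$ does not depend on $\rho$. On the other hand,
$$\Delta_0=\int_0^\rho\frac{dv}{a(X'_v)}+\int_\rho^{S_1}\frac{dv}{a(X'_v+y)}$$
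is absolutely continuous in $\rho$, with derivative $1/a(X'_\rho)-1/a(X'_\rho+y)$. The positive integrable function $1/a$ cannot be $y$-periodic, and Lebesgue measure is invariant for $X'$. So with positive probability this derivative is non-zero on a set of $\rho$ of positive measure. An absolutely continuous function maps Lebesgue measure on the set where its derivative is non-zero to an absolutely continuous measure. The claim follows.

Translation is continuous in $L^1(\R)$. Hence there are an integer $k$ and $\varepsilon>0$ with the following property. Let $h=s/k$, and let $\Lambda$ be the set of pairs $(x,y)$ for which $\kappa(x,y)$ and its translate by $h$ have common mass at least $\varepsilon$. Then $\Pp_\mu((W_0,W_1)\in\Lambda)>0$. By \eqref{R} and the conditional Borel--Cantelli lemma, $(W_n,W_{n+1})\in\Lambda$ infinitely often a.s.

We now use Mineka's coupling; see \cite{Li}. Construct two copies of $X$ under $\Pp_\mu$ with the same sequence $(W_n)$. Let $\pi_n$ be the minimum of $\kappa(W_n,W_{n+1})$ and its translate by $-h$. Couple the clock increments $(\Delta_n,\widetilde\Delta_n)$ by giving mass $\pi_n(dv)/2$ to each of $(v,v+h)$ and $(v+h,v)$, and putting the remaining mass on the diagonal. Then sample each segment given its endpoints and its clock increment.

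Given $(W_n)$, the differences $\widetilde\Delta_n-\Delta_n\in\{0,\pm h\}$ are independent and symmetric, and infinitely many are non-zero. Their partial sums therefore reach $kh=s$ a.s. From then on, use identical segments for both copies. The two time changed paths satisfy $\widetilde Y_{t+s}=Y_t$ for all large $t$. Consequently,
$$\|P_{t+s}-P_t\|_{\infty\to1}\le2\,\Pp(\widetilde Y_{t+s}\ne Y_t)\longrightarrow0 .\qedhere$$
\end{proof}

\end{document}
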